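\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hC}{\widehat{C}}

\begin{document}

\title{Faster Algorithms for Throughput Scheduling with a Gap Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ unit jobs with release times and deadlines, we want to execute as many of them as possible on one processor, in a schedule with at most $\gamma$ gaps. Chrobak, Golin, Lam and Nogneng solved this problem in time $O(\gamma n^6)$.

We compute an optimal schedule deterministically in time $O(\gamma^2n^4)$. With fast matrix multiplication we do so in expected time $O(\gamma^{5/3}n^{3.75+\epsilon})$, for any fixed $\epsilon>0$. A different method, based on inclusion--exclusion, gives the optimal throughput values for all budgets up to $\gamma$ in time $O(\gamma n^{4.25+\epsilon})$, with high probability. For minimizing the number of gaps under a throughput requirement, the known bound of $O(n^7)$ drops to $O(n^{5.42})$ expected time, and to $O(n^{5.25+\epsilon})$ if only the optimum value is needed.
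\end{abstract}

\section{Introduction}

We study one-processor schedules of unit jobs with release times and deadlines, in which jobs may be rejected in order to keep the number of idle periods, or \emph{gaps}, small.

Gaps became a measure of cost through the power-down model of energy consumption, where every gap forces a wake-up of the processor (see Irani and Pruhs~\cite{IP}). Baptiste~\cite{B} showed that a schedule of all $n$ jobs with the fewest gaps can be found in time $O(n^7)$, and Baptiste, Chrobak and D\"urr~\cite{BCD} reduced this to $O(n^4)$. The tradeoff between gaps and \emph{throughput}, the number of executed jobs, was introduced by Chrobak, Golin, Lam and Nogneng~\cite{CGLN}. They maximize throughput with at most $\gamma$ gaps in time $O(\gamma n^6)$, and they minimize the number of gaps subject to a required throughput in time $O(n^7)$. We are not aware of any later improvement of these two bounds.

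Below, $\tO(\cdot)$ hides factors polylogarithmic in $n$, and $\omega$ is an achievable exponent for matrix multiplication. By recent results~\cite{OAI,P}, any $\omega>9/4$ can be used. In running times, read $\gamma=0$ as $1$. Our results are as follows.
\begin{itemize}
\item In Section~\ref{sec:dp} we give an elementary deterministic algorithm that computes a maximum-throughput schedule in time $O(\gamma^2n^4)$. This saves a factor of $n^2/\gamma\ge n$.
\item In Section~\ref{sec:fast} we reduce the time to $\tO(\gamma^{5/3}n^{3+\omega/3})$ in expectation. The output is always an optimal schedule.
\item In Section~\ref{sec:count} we compute the optimal throughput for every budget up to $\gamma$ in time $\tO(\gamma n^{\omega+2})$, with high probability. For $\omega$ near $9/4$, this is the fastest of the three algorithms once $\gamma$ exceeds about $n^{3/4}$. It returns values but not schedules.
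\item In Section~\ref{sec:req} we transfer these bounds to the version with a throughput requirement.
\end{itemize}

The first two algorithms rest on a relaxation in which a job counts as served as soon as its window contains a busy slot. The cost of a partial solution is then monotone in its length, which lets us apply the inversion method of~\cite{BCD}. As in~\cite{B,BCD,CGLN}, solutions are split at the job with the latest deadline. To evaluate the resulting recurrence quickly, we adapt the monotone min-plus product of Chi, Duan, Xie and Zhang~\cite{CDXZ} and combine it with the bucketing technique known from dominance and bottleneck products~\cite{M,VWY}.

The third algorithm does not process the jobs one by one. It counts the sets of slots that satisfy Hall's condition, using inclusion--exclusion over overlapping violations, in the spirit of the Goulden--Jackson cluster method~\cite{GJ}. Supermodularity collapses this sum to a recurrence over intervals, which we evaluate with Valiant's parsing scheme~\cite{V,O}.

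\section{Preliminaries}\label{sec:pre}

Time is divided into \emph{slots}, identified with integers. Job $j$ may be executed in any slot of its \emph{window} $[r_j,d_j]$. A \emph{schedule} assigns some of the jobs to distinct slots in their windows. These slots are \emph{busy} and the others are \emph{idle}. A \emph{block} of a set of slots is a maximal run of consecutive elements, and a \emph{gap} is the interval between two successive blocks. The blocks and gaps of a schedule are those of its busy set. We assume that $\gamma\le n$ and that times fit in a machine word.

\paragraph{Distinct release times.}
By~\cite[Lemma~1 and the discussion following it]{CGLN}, in time $O(n^2\log n)$ one can shrink windows and discard jobs so that all release times become distinct, without changing the family of busy sets of schedules. Throughput and gaps depend only on the busy set, so we assume that this has been done. We number the jobs so that $d_1\le\dots\le d_n$.

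\paragraph{A relaxation.}
A set $X$ of slots is \emph{fillable} by a set of jobs if it is the busy set of a schedule that uses only these jobs. If no set of jobs is named, all jobs are allowed. Subsets of fillable sets are fillable. We say that $X$ \emph{hits} job $j$ if $X\cap[r_j,d_j]\neq\emptyset$.

\begin{lemma}\label{lem:relax}
Given a fillable set $X$ that has at most $\gamma$ gaps and hits $m$ jobs, one can construct in time $O(n^3)$ a schedule with at most $\gamma$ gaps and throughput at least $m$.
\end{lemma}

\begin{proof}
Find a schedule with busy set $X$ by bipartite matching. Suppose that some job $j$ is hit by the current busy set but is not scheduled. If its window contains an idle slot, then it contains an idle slot adjacent to a busy one. We execute $j$ there, which creates no new block.

Otherwise we execute $j$ in slot $r_j$ and evict the job $j'$ that was there. Now $j'$ is hit and not scheduled, and $r_{j'}<r_j$ because release times are distinct. We continue with $j'$. After fewer than $n$ evictions the first case occurs, and the throughput grows by one.

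The busy set never shrinks. So after $O(n^2)$ steps, each taking time $O(n)$, all jobs hit by $X$ are scheduled.
\end{proof}

Conversely, the busy set of a schedule hits every scheduled job. Our task is therefore to find a fillable set with at most $\gamma$ gaps that misses the fewest jobs.

\paragraph{Matrix multiplication.}
We fix a constant $\omega\in(2,3]$ such that $N\times N$ matrices can be multiplied with $O(N^\omega)$ operations by recursion on a bilinear identity with rational coefficients. Such an algorithm also works modulo every sufficiently large prime. Every $\omega\in(9/4,3]$ qualifies~\cite{OAI,P}. Our proofs do not depend on this value.

\section{Maximizing Throughput by Dynamic Programming}\label{sec:dp}

Instead of asking for the best solution on a given time interval, we ask how far in time one can get at a given cost.

Let $\alpha=\min_j r_j-1$ and $\beta=d_n+2$. For $\alpha\le s\le v\le\beta$ and $X\subseteq[s,v)$, a \emph{hole} of $X$ on $[s,v)$ is a maximal run of slots in $[s,v)\setminus X$. The \emph{cost} of $X$ on $[s,v)$ is the pair
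\[
(\text{number of holes},\ \text{number of jobs whose window lies inside a hole}).
\]
The second component refers to all $n$ jobs. Costs are added and compared componentwise. They have two immediate properties.
\begin{description}
\item[(P1)] For $s\le t\le v$, the cost of $X\cap[s,t)$ on $[s,t)$ is at most the cost of $X$ on $[s,v)$.
\item[(P2)] For $t\in X$, the cost of $X$ on $[s,v)$ is the sum of the costs of its parts on $[s,t)$ and on $[t+1,v)$.
\end{description}

Let $\calJ_{k,s}=\{j\le k: r_j\ge s\}$. For $g,\ell\ge0$, define $U_k(s,g,\ell)$ as the largest $v\in[s,\beta]$ for which some $X\subseteq[s,v)$ is fillable by $\calJ_{k,s}$ and has cost at most $(g,\ell)$ on $[s,v)$. We call such an $X$ a \emph{witness} for $v$. The value $v=s$ always has a witness, and by (P1) so does every $v$ between $s$ and $U_k(s,g,\ell)$. Clearly $U_k(s,g,\ell)$ is non-decreasing in $g$ and in $\ell$.

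Slots $\alpha$ and $\beta-1$ belong to no window. Hence a fillable set has at most $\gamma$ gaps if and only if it has at most $\gamma+2$ holes on $[\alpha,\beta)$, and the jobs that it misses are those inside its holes. By Lemma~\ref{lem:relax}, the maximum throughput is
\begin{equation}\label{eq:opt}
n-\min\{\ell: U_n(\alpha,\gamma+2,\ell)=\beta\}.
\end{equation}

For $k=0$ the only possible witness is the empty set. So $U_0(s,0,\ell)=s$. For $g\ge1$, the value $U_0(s,g,\ell)$ is the $(\ell+1)$st smallest deadline of a job with $r_j\ge s$, or $\beta$ if there are at most $\ell$ such jobs. For $k\ge1$, the next lemma gives a recurrence that uses only starting points from the set
\[
S=\{\alpha\}\cup\{r_j,\ r_j+1: 1\le j\le n\}.
\]

\begin{lemma}\label{lem:rec}
Let $k\ge1$, $s\in S$ and $w=U_{k-1}(s,g,\ell)$. If $s>r_k$ then $U_k(s,g,\ell)=w$. Otherwise $U_k(s,g,\ell)$ is the largest of the following values:
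\begin{description}
\item[(a)] $w$;
\item[(b)] $\min(w,d_k)+1$, provided that $w\ge r_k$;
\item[(c)] $U_{k-1}(u,g-h,\ell-i)$, for all $u\in S$, $0\le h\le g$ and $0\le i\le\ell$ such that $r_k<u\le d_k+1$ and $U_{k-1}(s,h,i)\ge u-1$.
\end{description}
\end{lemma}

\begin{proof}
If $s>r_k$ then $\calJ_{k,s}=\calJ_{k-1,s}$. So assume that $s\le r_k$.

$(\ge)$ Value (a) clearly has a witness. Let $t\in[r_k,d_k]$ satisfy $t\le U_{k-1}(s,h,i)$. Then some $X_1\subseteq[s,t)$ of cost at most $(h,i)$ is fillable by $\calJ_{k-1,s}$. Suppose that $X_2\subseteq[t+1,v)$ has cost at most $(g-h,\ell-i)$ and is fillable by $\calJ_{k-1,t+1}$. The jobs that fill $X_1$ are released before $t$, those that fill $X_2$ are released after $t$, and job $k$ can fill $t$. By (P2), $X_1\cup\{t\}\cup X_2$ is a witness for $v$. Taking $t=u-1$ gives (c). Taking $t=\min(w,d_k)$, $(h,i)=(g,\ell)$, $v=t+1$ and $X_2=\emptyset$ gives (b).

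$(\le)$ Consider any $v$ with $w<v\le U_k(s,g,\ell)$, and a witness $X$ for $v$. Every filling of $X$ by $\calJ_{k,s}$ uses job $k$. Choose one in which the slot $t$ of job $k$ is latest. A job $j$ in a slot $t'>t$ must have $r_j>t$, for otherwise $r_j\le t<t'\le d_j\le d_k$ and we could swap $j$ with $k$.

Thus $X_1=X\cap[s,t)$ is fillable by $\calJ_{k-1,s}$, and $X_2=X\cap[t+1,v)$ is fillable by $\calJ_{k-1,t+1}$. Let $(h,i)$ be the cost of $X_1$ on $[s,t)$. Then $U_{k-1}(s,h,i)\ge t$, and $X_2$ has cost at most $(g-h,\ell-i)$ on $[t+1,v)$.

If $v=t+1$, then $w\ge t\ge r_k$ and $v$ is at most value (b). If $v>t+1$ and $t+1$ is a release time, then $v$ is at most value (c) for $u=t+1$.

In the remaining case $v>t+1$ and no job is released at $t+1$. No job of $\calJ_{k-1,t+1}$ can fill slot $t+1$, so $X_2$ has a hole that starts there. Let $\rho$ be the largest release time with $\rho\le t$, and let $u=\rho+1\in S$. Then $r_k<u\le t+1\le d_k+1$ and $U_{k-1}(s,h,i)\ge u-1$. Viewing $X_2$ on $[u,v)$ instead of $[t+1,v)$ only lengthens its first hole. The cost stays the same, because no job is released in $[u,t]$. So $v\le U_{k-1}(u,g-h,\ell-i)$, which is one of the values (c).
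\end{proof}

\paragraph{Reach products.}
Option (c) dominates the running time, so we isolate it. Let $1\le\kappa\le N$. In what follows $s,u$ range over a set of size $N$, indices $g,h$ over $\{0,\dots,\kappa-1\}$, and indices $\ell,i$ over $\{0,\dots,N-1\}$. We are given integers $A(s,u,h)\in[0,N]$, and integers $B(u,h,i)$ that are non-decreasing in $i$. Their \emph{reach product} is the table
\begin{equation}\label{eq:reach}
C(s,g,\ell)=\max\bigl\{B\bigl(u,\,g-h,\,\ell-A(s,u,h)\bigr)\ :\ u,\ h\le g,\ A(s,u,h)\le\ell\bigr\},
\end{equation}
where $\max\emptyset=-\infty$. It has $\kappa N^2$ entries, and direct evaluation takes time $O(\kappa^2N^3)$.

\paragraph{Algorithm \textsc{Reach}.}
Let $N=2n+3$ and $\kappa=\gamma+3$, and pad $S$ to size $N$ by repeating elements. Initialize $U_0$ as above. For $k=1,\dots,n$, let $B=U_{k-1}$ and find by binary search
\[
A(s,u,h)=\min\{i<N: U_{k-1}(s,h,i)\ge u-1\}.
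\]
Set $A(s,u,h)=N$ if there is no such $i$, or if the condition $s\le r_k<u\le d_k+1$ fails. By monotonicity, the reach product of $A$ and $B$ gives the best value of option (c). Compute it, and obtain $U_k$ from Lemma~\ref{lem:rec}. Finally, read off the optimum from~\eqref{eq:opt}.

To recover a witness we backtrack, passing to each call a target $v\le U_k(s,g,\ell)$. For $k=0$ we return the empty set. If $v\le U_{k-1}(s,g,\ell)$, we decrease $k$. Otherwise, the second half of the proof of Lemma~\ref{lem:rec} shows that $v$ is reached by placing job $k$ in slot $v-1$ as in (b), or in a slot $u-1<v$ as in (c). We find such a choice by trying all $O(\kappa N^2)$ triples $(u,h,i)$, and we recurse on the two sides of that slot. Every such step adds one slot to the witness, so there are at most $n$ of them, for a total time of $O(\kappa N^3)$. Lemma~\ref{lem:relax} turns the witness into a schedule.

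The algorithm computes $n$ reach products and spends $O(\kappa N^3\log N)$ time on everything else. This proves the following.

\begin{theorem}\label{thm:det}
Algorithm \textsc{Reach} finds a maximum-throughput schedule with at most $\gamma$ gaps deterministically in time $O(\gamma^2n^4)$.
\end{theorem}

\section{Speeding Up the Recurrence}\label{sec:fast}

Algorithms for monotone min-plus products do not apply directly to~\eqref{eq:reach}. There is an extra convolution over $h$, and the entries of $B$ are times, of which there can be far more than $N$ distinct ones. We first treat the convolution, in a min-plus product with small entries. We then use that product to locate each $C(s,g,\ell)$ approximately.

The scaling, the random prime modulus and the subtraction of false matches in the next proof come from Chi, Duan, Xie and Zhang~\cite{CDXZ}. We add a variable for the convolution, and we list the false matches by a direct walk.

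\begin{lemma}\label{lem:minplus}
Let $p$ be an integer with $2\le p\le N$, and let $j$ range over $\{1,\dots,Np\}$. Let $A(s,u,h)$ and $\hB(u,h,j)$ be integers in $[0,N]$, with $\hB$ non-decreasing in $j$. Then all values
\[
\hC(s,g,j)=\min_{u,\ h\le g}\bigl\{A(s,u,h)+\hB(u,g-h,j)\bigr\}
\]
can be computed, without error, in expected time $\tO(\kappa p^2N^\omega+\kappa^2N^3/p)$.
\end{lemma}

\begin{proof}
If all entries are $0$, so is $\hC$. Otherwise we recursively compute the result $C'$ for the tables $\lfloor A/2\rfloor$ and $\lfloor\hB/2\rfloor$. The recursion has depth $O(\log N)$, so it suffices to bound the time for one level. Note that $C'$ is non-decreasing in $j$. Define the \emph{excess}
\[
e=A(s,u,h)+\hB(u,g-h,j)-2C'(s,g,j).
\]
It lies in $[0,2N]$. For fixed $(s,g,j)$, its minimum over $(u,h)$ is at most $2$ and equals $\hC(s,g,j)-2C'(s,g,j)$. So it is enough to count, for each $(s,g,j)$ and each $c\in\{0,1\}$, the pairs $(u,h)$ with $e=c$.

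\emph{Counting modulo a prime.} Choose a uniformly random prime $q\in[p,2p]$. Over $\mathbb{Z}[x,y]/(x^q-1)$, multiply the matrices
\[
\mathbf{A}[s,u]=\sum_h y^hx^{A(s,u,h)},\qquad \mathbf{B}[u,j]=\sum_h y^hx^{\hB(u,h,j)}.
\]
The coefficient of $y^gx^{2C'(s,g,j)+c}$ in $(\mathbf{AB})[s,j]$ is the number of pairs $(u,h)$ with $e\equiv c\pmod q$. All coefficients are at most $\kappa N$, so we may compute modulo a larger prime with $O(\log N)$ bits. We need $p$ products of $N\times N$ matrices, and a ring operation takes time $\tO(\kappa p)$ by fast polynomial multiplication. The total is $\tO(\kappa p^2N^\omega)$.

\emph{Removing false matches.} We must subtract the pairs whose excess lies in
\[
F=\{aq+c: a\ge1,\ c\in\{0,1\}\}.
\]
Fix $s,u,h,g$, write $e(j)$ for the excess, and let $\phi(j)=\hB(u,g-h,j)+2C'(s,g,j)\in[0,3N]$. Both summands are non-decreasing, so
\begin{equation}\label{eq:lip}
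|e(j')-e(j)|\le\phi(j')-\phi(j)\qquad\text{for } j\le j'.
\end{equation}
We walk through the indices, starting at $j=1$. At a stop $j$, let $\delta$ be the distance from $e(j)$ to $F$. By binary search, move to the first $j'$ with $\phi(j')\ge\phi(j)+\max(\delta,1)$. If there is none, take $j'=Np+1$, which ends the walk.

If $\delta>0$, then by~\eqref{eq:lip} no index in $[j,j')$ has its excess in $F$. If $\delta=0$, the excess is constant on $[j,j')$, and we subtract one from the counts for $s$, $g$, the residue $e(j)\bmod q$, and all indices in $[j,j')$. With difference arrays this takes constant time, plus one final pass of time $O(\kappa N^2p)$ for all walks together. The resulting counts are exact for every $q$.

\emph{The length of a walk.} We always have $\delta\le q\le2N$. Say that a stop has \emph{scale} $\lambda$, a power of two, if $\lambda\le\max(\delta,1)<2\lambda$. There are $O(\log N)$ scales. Fix one, and group the indices $j$ by the value of $\lfloor\phi(j)/\lambda\rfloor$. There are $O(N/\lambda)$ groups, and they do not depend on $q$. Each group contains at most one stop of scale $\lambda$, since the move from such a stop increases $\phi$ by at least $\lambda$.

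Suppose that the group with first index $j_0$ contains such a stop. By~\eqref{eq:lip}, some positive multiple of $q$ is within distance $4\lambda$ of $e(j_0)$. There are $O(\lambda)$ positive integers in this range, each with $O(\log N)$ prime divisors, while $[p,2p]$ contains $\Omega(p/\log p)$ primes. So this event has probability $\tO(\lambda/p)$. Summing over groups and scales, a walk makes $\tO(N/p)$ stops in expectation. There are at most $\kappa^2N^2$ walks, which gives the second term of the bound.
\end{proof}

\begin{lemma}\label{lem:reach}
A reach product can be computed, without error, in expected time $\tO(\kappa^{5/3}N^{2+\omega/3})$.
\end{lemma}

\begin{proof}
Call an entry $(u,h',i)$ of $B$ \emph{eligible} for $(s,g,\ell)$ if $h'\le g$ and $A(s,u,g-h')+i\le\ell$. This can be tested in constant time. Since $B$ is non-decreasing in $i$, the value $C(s,g,\ell)$ is the largest value of an eligible entry.

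Sort the $\kappa N^2$ entries of $B$ by increasing value, and cut the list into consecutive buckets $1,\dots,Np$, each of size $O(\kappa N/p)$. Let $\hB(u,h,j)$ be the least $i$ for which $(u,h,i)$ lies in bucket $j$ or later, or $N$ if there is no such $i$. This table is non-decreasing in $j$, so we can compute $\hC$ by Lemma~\ref{lem:minplus}.

As $\ell<N$, we have $\hC(s,g,j)\le\ell$ if and only if some entry in bucket $j$ or later is eligible for $(s,g,\ell)$. Binary search therefore finds the last bucket that contains an eligible entry, if any does, and a scan of that bucket gives $C(s,g,\ell)$. All scans together take time $O(\kappa^2N^3/p)$.

The total expected time is $\tO(\kappa p^2N^\omega+\kappa^2N^3/p)$. Choosing $p=\max\{2,\lceil(\kappa N^{3-\omega})^{1/3}\rceil\}$, which is at most $N$, proves the lemma.
\end{proof}

Using Lemma~\ref{lem:reach} in each of the $n$ rounds of Algorithm \textsc{Reach}, we get our main result.

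\begin{theorem}\label{thm:fast}
There is a randomized algorithm that always finds a maximum-throughput schedule with at most $\gamma$ gaps and has expected running time $\tO(\gamma^{5/3}n^{3+\omega/3})$. In particular, expected time $O(\gamma^{5/3}n^{15/4+\epsilon})$ suffices for any fixed $\epsilon>0$.
\end{theorem}

\section{Computing the Optimal Throughput by Counting}\label{sec:count}

We now make the dependence on $\gamma$ linear. Let $\tau_0<\dots<\tau_K$ be the distinct numbers among the $r_j$ and $d_j+1$. Call each interval $[\tau_a,\tau_{a+1})$ a \emph{stretch}. All slots of a stretch lie in the same windows.

We may shorten every long stretch to $2n+1$ slots. Indeed, in any schedule a longer stretch has two adjacent idle slots, one of which can be deleted. Conversely, a stretch of $2n+1$ slots has an idle slot, which can be replicated. Neither change affects the throughput or the number of gaps. We also append one-slot stretches at the end until $K+1$ is a power of two. Now $K=O(n)$, and there are $O(n^2)$ slots.

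\paragraph{Markings.}
A \emph{marking} of a time interval is a pair $X\subseteq Z$ of sets of its slots. Let $\nu(a,b)$ be the number of jobs whose window is contained in $[\tau_a,\tau_b)$. For a given marking, put
\[
D(a,b)=\nu(a,b)-|Z\cap[\tau_a,\tau_b)|,
\]
and call the pair $(a,b)$ \emph{overloaded} if $D(a,b)>0$. By Hall's theorem, a set $Z$ of $n$ slots is the busy set of a schedule of all jobs if and only if no pair is overloaded.

A schedule of all jobs exists, since the release times are distinct. Augmenting paths never free a busy slot, so every fillable set extends to the busy set of such a schedule. Hence the fillable sets are exactly the sets $X$ that occur in markings of $[\tau_0,\tau_K)$ with $|Z|=n$ and no overloaded pair. We will count these markings.

Fix a marking. Let $V$ be the upper triangular $0/1$ matrix with indices $0,\dots,K$ in which $V[a,b]=1$ when $a\le b$ and no pair $(a',b')$ with $a\le a'<b'\le b$ is overloaded. Its diagonal consists of ones. Let $\mu=I-V^{-1}$. Then $V=I+V\mu$, that is,
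\begin{equation}\label{eq:mu}
V[a,b]=\mu[a,b]+\sum_{a<c<b}V[a,c]\,\mu[c,b]\qquad\text{for } a<b.
\end{equation}
In particular, both $V[a,b]$ and $\mu[a,b]$ depend only on the marking of $[\tau_a,\tau_b)$. The entry $V[a,b]$ vanishes when $(a,b)$ is overloaded. The key fact is that $\mu[a,b]$ vanishes in the opposite case.

\begin{lemma}\label{lem:vanish}
If $b-a\ge2$ and $(a,b)$ is not overloaded, then $\mu[a,b]=0$.
\end{lemma}

\begin{proof}
By considering each job and each slot separately, we see that
\begin{equation}\label{eq:super}
D(a,b')+D(a',c)\ge D(a,c)+D(a',b')\qquad\text{for } a\le a'\le c\le b'.
\end{equation}
Call a pair \emph{critical} if it is an inclusion-minimal overloaded pair contained in $(a,b)$. We claim that some index $c$ with $a<c<b$ lies strictly inside no critical pair.

Suppose not. The critical pair that has $a+1$ strictly inside starts at $a$. So we can take the largest $c\le b$ for which $(a,c)$ is overloaded, and $a<c<b$. There is a critical pair $(a',b')$ with $a'<c<b'$, and its minimality gives $D(a',c)\le0$. By~\eqref{eq:super}, the pair $(a,b')$ is overloaded. This contradicts the choice of $c$ and proves the claim.

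Take $c$ as in the claim. Every overloaded pair within $(a,b)$ contains a critical pair, and that pair lies on one side of $c$. Therefore $V[a',e]=V[a',c]\,V[c,e]$ whenever $a\le a'\le c\le e\le b$. For $a\le a'<c$ we get
\[
0=(VV^{-1})[a',b]=\sum_{a'\le e<c}V[a',e]\,V^{-1}[e,b]\;+\;V[a',c]\cdot(VV^{-1})[c,b].
\]
The last term is zero because $c<b$. Taking $a'=c-1,c-2,\dots,a$ in turn, we obtain $V^{-1}[a',b]=0$ for each of them. Hence $\mu[a,b]=0$.
\end{proof}

\paragraph{Generating functions.}
Given a marking, assign to each slot one of the matrices
\[
\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad
x\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad
xz\begin{pmatrix}0&y\\0&1\end{pmatrix},
\]
according to whether the slot is outside $Z$, in $Z\setminus X$, or in $X$. The \emph{weight} of the marking is the product of these matrices from left to right. By induction on the length, its first row has one nonzero entry, which is in the second column exactly when the last slot is in $X$. This entry is $x^{|Z|}y^{f}z^{|X|}$, where $f$ is the number of blocks of $X$. If $T$ is the sum of the three matrices, the total weight of all markings of $L$ consecutive slots is $T^L$.

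For $a<b$, sum over all markings of $[\tau_a,\tau_b)$ to define
\[
P[a,b]=\sum V[a,b]\cdot\text{weight},\qquad M[a,b]=\sum\mu[a,b]\cdot\text{weight}.
\]
Write $\langle W\rangle_\nu$ for the result of deleting from $W$ all terms of $x$-degree less than $\nu$. For a single stretch, the definitions give
\begin{equation}\label{eq:base}
P[a,a+1]=M[a,a+1]=\bigl\langle T^{\,\tau_{a+1}-\tau_a}\bigr\rangle_{\nu(a,a+1)}.
\end{equation}

Now let $b-a\ge2$. Weights multiply under concatenation, so summing~\eqref{eq:mu} gives $P[a,b]=M[a,b]+Q[a,b]$, where $Q[a,b]=\sum_{a<c<b}P[a,c]\,M[c,b]$. All terms of $P[a,b]$ have $x$-degree at least $\nu(a,b)$. By Lemma~\ref{lem:vanish}, all terms of $M[a,b]$ have smaller $x$-degree. So this one equation determines both unknowns:
\begin{equation}\label{eq:split}
P[a,b]=\langle Q[a,b]\rangle_{\nu(a,b)},\qquad M[a,b]=P[a,b]-Q[a,b].
\end{equation}

\paragraph{Algorithm \textsc{Count}.}
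Choose a uniformly random prime $q\in[n^6,2n^6]$. Evaluate~\eqref{eq:base} and~\eqref{eq:split} modulo $q$, $x^{n+1}$, $y^{\gamma+2}$ and $z^{n+1}$. These reductions commute with all operations used. Add the two entries in the first row of $P[0,K]$. For each $g\le\gamma$, output the largest $m$ such that $x^ny^fz^m$ has a nonzero coefficient for some $f\le g+1$.

Over the integers, this coefficient counts the markings with no overloaded pair in which $|Z|=n$, $|X|=m$, and $X$ has $f$ blocks. It is positive exactly when some schedule has throughput $m$ and $f$ blocks. It is at most $2^{O(n\log n)}$, so if positive it has $O(n\log n)$ prime divisors. There are $O(n^2)$ such coefficients and $\Omega(n^6/\log n)$ choices of $q$. Thus all outputs are correct with probability $1-O(1/n^2)$.

It remains to evaluate~\eqref{eq:split} efficiently. One operation on our $2\times2$ polynomial matrices takes time $\tO(\gamma n^2)$. Valiant's scheme~\cite{V,O} needs only $O(K^\omega)$ such operations, as we now recall.

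Let $G$ and $H$ be index ranges of equal size, with $G$ preceding $H$. Assume that $P$ and $M$ are known within $G$ and within $H$. Assume also that, for $a\in G$ and $b\in H$, the terms of $Q[a,b]$ with $c$ strictly between the two ranges have been added up. We \emph{complete} $G\times H$ as follows. If the ranges are singletons, apply~\eqref{eq:base} or~\eqref{eq:split}. Otherwise split them into halves $G_1,G_2$ and $H_1,H_2$, listed from left to right, and:
\begin{enumerate}
\item complete $G_2\times H_1$;
\item add the terms with $c\in G_2$ to $G_1\times H_1$, and complete it;
\item add the terms with $c\in H_1$ to $G_2\times H_2$, and complete it;
\item add the terms with $c\in G_2\cup H_1$ to $G_1\times H_2$, and complete it.
\end{enumerate}
The additions are four products of submatrices that are already known. There are four recursive calls of half the size and $\omega>2$, so completing takes $O(|G|^\omega)$ operations. For the whole table, we solve the two halves of $\{0,\dots,K\}$ recursively and then complete their product. This takes $O(K^\omega)$ operations, and we obtain the following.

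\begin{theorem}\label{thm:count}
Algorithm \textsc{Count} runs in time $\tO(\gamma n^{\omega+2})$ and, with probability $1-O(1/n^2)$, outputs the maximum throughput for every gap budget $0,1,\dots,\gamma$. In particular, time $O(\gamma n^{17/4+\epsilon})$ suffices for any fixed $\epsilon>0$.
\end{theorem}

\section{Meeting a Throughput Requirement with Fewest Gaps}\label{sec:req}

Let $g^*$ be the minimum number of gaps in a schedule with throughput at least $m$. After the preprocessing of Section~\ref{sec:pre}, such a schedule exists if and only if $m\le n$. Each of our algorithms solves the problem for all budgets up to $\gamma$ at once. So we can try $\gamma=1,2,4,\dots$ until throughput $m$ is reached.

When few jobs may be rejected, we can do better. Lemma~\ref{lem:rec} treats the two components of the cost symmetrically, and a fillable set has at most $n+1<N$ holes. We can therefore exchange their roles in Algorithm \textsc{Reach}, using $\ell\le n-m$ as the short index and $g<N$ as the long one. Then $\kappa=n-m+1$, and $g^*$ is the least $g\ge0$ with $U_n(\alpha,g+2,n-m)=\beta$. We switch to this version as soon as the trial budget exceeds $n-m$. With Theorems~\ref{thm:det}--\ref{thm:count}, this gives the following.

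\begin{theorem}
Let $\kappa=1+\min(g^*,n-m)$. A schedule with throughput at least $m$ and $g^*$ gaps can be found deterministically in time $O(\kappa^2n^4)$, or in expected time $\tO(\kappa^{5/3}n^{3+\omega/3})$. With probability $1-O(1/n)$, the value $g^*$ can be found in time $\tO((g^*+1)n^{\omega+2})$. In terms of $n$ alone, these bounds are $O(n^6)$, $O(n^{65/12+\epsilon})$ and $O(n^{21/4+\epsilon})$.
\end{theorem}

\section{Final Comments}

We have lowered the time for maximizing throughput with a gap budget from $O(\gamma n^6)$ to an expected $O(\gamma^{5/3}n^{15/4+\epsilon})$. We do not claim that this is optimal. The tables $U_k$ have $O(\gamma n^3)$ entries in total, which makes $\tO(\gamma n^3)$ a natural target. We have neither reached it nor ruled it out.

Several other questions remain.
\begin{itemize}
\item Algorithm \textsc{Count} relies on cancellation, so ordinary backtracking does not apply to it. Can a schedule be recovered within the same time bound?
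\item The monotone min-plus product has recently been derandomized~\cite{JPSX}. Does this carry over to Lemma~\ref{lem:minplus}, and hence to Theorem~\ref{thm:fast}?
\item All our algorithms use the fact that the throughput takes only $n+1$ values. They do not cover the version with arbitrary job weights, which is also considered in~\cite{CGLN}.
\end{itemize}

\end{document}
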